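\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.75cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\G{\mathcal{G}}
\def\K{\mathcal{K}}
\def\A{\mathcal{A}}
\def\la{\langle}
\def\ra{\rangle}
\def\Z{\mathbb{Z}}
\def\Ex{\mathbb{E}}
\def\Ent{\mathsf{H}}
\let\le\leqslant
\let\ge\geqslant
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Dic}{Dic}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Groups with integral cubic Cayley graphs]
{\rm On the isomorphism types and the number of finite groups whose cubic Cayley graphs are integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Kov\'acs showed that, apart from $D_6$, the finite non-nilpotent groups of even order whose cubic Cayley graphs are all integral fall into four families. Two of these are specified only by conditions on a $2$-group and an automorphism of order $3$. We construct all groups in these two families and show that their isomorphism types are classified by symmetric and Hermitian rank-metric codes over $\GF(4)$. We then count them: the families contain $2^{N^3/64+o(N^3)}$ (for even $N$) and $2^{N^3/32+o(N^3)}$ groups of order $3\cdot2^N$, respectively. The corresponding number of groups of order $2^N$ is $2^{N^3/16+o(N^3)}$.
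\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A graph is {\em integral} if its adjacency spectrum consists of integers. Est\'elyi and Kov\'acs~\cite{EK} introduced the class $\G_k$ of finite groups over which every Cayley graph of valency at most $k$ is integral, and they determined it for $k\ne3$. By a result of Ma and Wang~\cite{MW}, $\G_3$ consists of the groups of exponent dividing $3$, the dihedral group $D_6$ of order $6$, and the groups of even order with the following property.
\begin{itemize}
\item[(P)] Every subgroup generated by an involution and one further element is isomorphic to $\Z_2$, $\Z_2^2$, $\Z_4$, $\Z_6$, $\Z_2\times\Z_4$, $\Z_2\times\Z_6$ or $A_4$.
\end{itemize}
Let $\K$ be the class of finite $2$-groups $K$ of exponent $4$ with $\Omega_1(K)\le Z(K)$. A nilpotent group lies in $\G_3$ exactly when it lies in $\K$ or has the form $P\times\Z_2^k$ with $P$ of exponent dividing $3$ (see \cite[Corollary~2.8]{MW}). The other groups were characterized by Feng and Kov\'acs. We give their result in the form that suits us (see \cite[Section~4.2, Case~3]{FK} for this description of the last two families).

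\begin{thm}\label{FK}
{\rm(\cite[Theorem~1.2]{FK}).} The finite non-nilpotent groups with property~(P) are:
\begin{enumerate}[{\rm(a)}]
\item the products $\Dic(\Z_3^k\times\Z_2)\times\Z_2^l$ with $k\ge1$, $l\ge0$, where $\Dic$ denotes the generalized dicyclic group;
\item the groups $\Z_2^{2k}\rtimes P$ with $k\ge1$, where $P$ has exponent $3$ and acts through a fixed-point-free group of order $3$;
\item the groups $K\rtimes\la z\ra$ with $K\in\K$, $o(z)=3$ and $C_K(z)=1$;
\item the groups $K\rtimes\la z\ra$ with $K\in\K$, $o(z)=3$ and $C_K(z)=\Omega_1(K)$.
\end{enumerate}
\end{thm}

This does not say which groups $K$ occur in (c) and (d), a problem discussed in \cite[Remarks~1.4 and~1.5]{FK}. That paper gives structural restrictions on $K$, three groups in (c) with non-abelian $K$, and two infinite series in (d). We shall find all groups in (c) and (d), decide when two are isomorphic, and determine the growth rate of their number. The class $\K$ can be treated at the same time, and we call it family~(o).

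We need some notation. To each of the three families we attach a pair of fields $F\subseteq L$:
$$
\text{(o) } F=L=\GF(2);\qquad \text{(c) } F=L=\GF(4);\qquad \text{(d) } F=\GF(2),\ L=\GF(4).
$$
Put $q=|F|$ and $e=[L:F]$, and let $a\mapsto\bar a$ generate the Galois group of $L/F$. For a positive multiple $n$ of $e$, let $V=L^{n/e}$, and let $S$ be the $F$-space of square matrices $M$ of size $n/e$ over $L$ with $\bar M^T=M$. Then
$$
\dim_FV=n\quad\text{and}\quad D:=\dim_FS=n^2/(2e)+O(n).
$$
The matrices of rank one in $S$ are the $v(x)=x\bar x^T$ with $0\ne x\in V$, and they generate $S$ additively. An $F$-linear map $\phi:S\to F^m$ is {\em anisotropic} if $\phi(v(x))\ne0$ for all $x\ne0$. In other words, $\ker\phi$ is a rank-metric code of minimum distance at least $2$. Two subspaces of $S$ are {\em equivalent} if one is carried to the other by a map $M\mapsto gM^\alpha\bar g^T$ with $g\in\GL_L(V)$ and $\alpha\in\Aut(L)$.

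Fix $\vartheta\in L$ with $\Tr_{L/F}(\vartheta)=1$. Let $\mu(x,y)\in S$ have $(i,j)$-entry $x_i\bar y_j$ for $i<j$, and $(i,i)$-entry $\Tr_{L/F}(\vartheta x_i\bar y_i)$. Let $K(\phi)$ be the set $V\times F^m$ with multiplication
$$
(x,a)(y,b)=\big(x+y,\ a+b+\phi(\mu(x,y))\big).
$$
In type (o), put $G(\phi)=K(\phi)$. In types (c) and (d), let $\omega$ generate $L^\times$ and put
$$
G(\phi)=K(\phi)\rtimes\la z\ra,\quad\text{where}\quad (x,a)^z=(\omega x,\omega\bar\omega a).
$$

Our main results are the next two theorems.

\begin{thm}\label{main}
The groups in each of the families {\rm(o), (c), (d)} are, up to isomorphism, exactly the groups $G(\phi)$ with $\phi$ an anisotropic map of the corresponding type. Such a map exists if and only if $n\le2m$. Furthermore, $G(\phi)\cong G(\phi')$ if and only if $\phi$ and $\phi'$ have the same type, the same parameters $n,m$, and equivalent kernels.
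\end{thm}

\begin{thm}\label{count}
As $N\to\infty$, there are, up to isomorphism,
\begin{enumerate}[{\rm(i)}]
\item $2^{N^3/16+o(N^3)}$ groups of order $2^N$ in family {\rm(o)};
\item $2^{N^3/64+o(N^3)}$ groups of order $3\cdot2^N$ in family {\rm(c)} for even $N$, and none for odd $N$;
\item $2^{N^3/32+o(N^3)}$ groups of order $3\cdot2^N$ in family {\rm(d)}.
\end{enumerate}
In each case, all but a proportion $o(1)$ of them have $2^{N/2+o(N)}$ involutions.
\end{thm}

\begin{cor}\label{cor}
Up to isomorphism, $\G_3$ contains $2^{N^3/16+o(N^3)}$ groups of order at most $2^N$. Of these, $2^{N^3/32+o(N^3)}$ are non-nilpotent, and almost all of the latter lie in family {\rm(d)}.
\end{cor}

The difficulty is in the upper bounds. Counting all maps $\phi$, as in Higman's method~\cite{H}, gives only the constants $2/27$, $1/54$ and $1/27$. These come from $n=2m$, where anisotropic maps still exist. We therefore need to know that anisotropic maps are very rare when $m<n$.

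\begin{thm}\label{aniso}
Let $m\le n$ and $\kappa=\min\{n-m,n/5\}$. In each of the three types, the proportion of anisotropic maps among the linear maps $S\to F^m$ is at most
$$
q^{-\left((n-\kappa)^3-(n-2\kappa)^3\right)/(6e)+o(n^3)}.
$$
\end{thm}

\begin{rem}
Describing a $2$-group by its squaring map is a classical technique (see \cite{H,BNV}), and the inequality $n\le2m$ is a well-known consequence of the Chevalley--Warning theorem. Theorem~\ref{main} comes from an equivariant form of this technique. The recent enumerations of all $p$-groups in \cite{LQ,SX} do not detect $\K$, which by Theorem~\ref{count} makes up a proportion $2^{-\Theta(N^3)}$ of the groups of order $2^N$.
\end{rem}

\begin{rem}
Fusco and Bach~\cite{FB} found the limiting probability that a random polynomial system over a prime field has no solution when the numbers of equations and variables are close. Densities of rank-metric codes are studied in \cite{GRSZ}. Theorem~\ref{aniso} is a large deviation estimate, in which $q$ is fixed and $n-m$ is proportional to $n$. It yields the exact constants in Theorem~\ref{count}, but we do not claim that it is optimal for each pair $(n,m)$.
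\end{rem}

Section~\ref{sec:known} lists the known results that we use, and Section~\ref{sec:lemmas} contains four lemmas on systems of forms. Theorem~\ref{main} is proved in Section~\ref{sec:proof}, which does not depend on those lemmas. The counting results are proved in Section~\ref{sec:count}.

\section{Preliminaries}\label{sec:known}

Let $K\in\K$ and $W=\Omega_1(K)$. Both $W$ and $K/W$ are elementary abelian. The {\em squaring map} $Q:K/W\to W$, $xW\mapsto x^2$, vanishes only at $0$, and $Q(x+y)+Q(x)+Q(y)$ is the biadditive map induced by commutation. The following is standard.

\begin{prop}\label{P:lift}
Let $K,K'\in\K$ have squaring maps $Q,Q'$, and let $g:K/W\to K'/W'$ and $h:W\to W'$ be isomorphisms with $Q'g=hQ$. Then $g$ and $h$ are induced by an isomorphism $K\to K'$. If $z\in\Aut(K)$ and $z'\in\Aut(K')$ have order $3$ and are intertwined by $g$ and $h$, then this isomorphism can be chosen to carry $z$ to $z'$.
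\end{prop}

\begin{proof}
The group $K$ is presented by the central subgroup $W$ and lifts of a basis of $K/W$, with their squares and commutators prescribed by $Q$. This gives the first assertion. So let $K=K'$, and let $z,z'$ agree on $W$ and on $K/W$. The automorphisms trivial on $W$ and $K/W$ form a normal $2$-subgroup $A$ of $\Aut(K)$, and $z\in Az'$. By Sylow's theorem in $A\la z'\ra$, an element of $A$ conjugates $z$ to $z'$.
\end{proof}

\begin{prop}\label{P:Warning}
{\rm(Warning; see \cite[Theorem~6.11]{LN}).} Any $m$ quadratic forms in $n$ variables over $\GF(q)$ have at least $q^{n-2m}$ common zeros.
\end{prop}

\begin{prop}\label{P:Sims}
{\rm(Sims; see \cite{BNV}).} There are at most $p^{2k^3/27+O(k^{8/3})}$ groups of order $p^k$.
\end{prop}

From now on, dimensions are over $F$, and logarithms and Shannon entropies $\Ent$ are to base $q$. We use the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao in the following form.

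\begin{prop}\label{P:PFR}
Let $f$ be a random element of a finite $F$-space whose distribution is invariant under $F^\times$. Let $f'$ be an independent copy, and put $\delta=\Ent(f+f')-\Ent(f)$. Then there is an $F$-subspace $U$ with $\Ent(f\bmod U)\le22\delta$ and $\dim U\le\Ent(f)+11\delta$.
\end{prop}

\begin{proof}
By \cite[Theorem~1.8]{GGMT}, there is an additive subgroup $U$ such that
$$
2\Ent(f+u)-\Ent(f)-\log|U|\le11\delta,
$$
where $u$ is uniform on $U$ and independent of $f$. The left side is the sum of the non-negative numbers $\Ent(f\bmod U)$ and $\Ent(f\bmod U)+\log|U|-\Ent(f)$. This suffices if $q=2$. If $q=4$, replace $U$ by $U\cap\omega U$.
\end{proof}

\section{Preparatory lemmas}\label{sec:lemmas}

A {\em form} is an element $f$ of the dual space $S^*$. Note that $x\mapsto f(v(x))$ is a quadratic form on the $F$-space $V$. A {\em system} is a tuple $R=(f_1,\dots,f_r)$ of forms, viewed as a linear map $S\to F^r$, and $x\in V$ is a {\em zero} of $R$ if $R(v(x))=0$. For a tuple $w=(x_1,\dots,x_\ell)$ of vectors, write $v(w)=\sum_iv(x_i)$. Fix a non-trivial additive character $\chi:F\to\{\pm1\}$.

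Throughout this section $X$ is a non-empty subset of $V$ and $s=\log|X|$. For a form $f$ and a subspace $E\le S$, put
$$
b_X(f)=\frac1{|X|}\sum_{x\in X}\chi(f(v(x))),\qquad
N_\ell(E)=\big|\{w\in X^\ell:v(w)\in E\}\big|.
$$
We also write
$$
J(a,b)=\int_a^b\frac{y^2}{2e}\,dy=\frac{b^3-a^3}{6e}.
$$
Asymptotic notation refers to $n\to\infty$, and is uniform in $X$ and in all parameters that are not declared fixed. Moments of the bias, as in part (i) below, were used for random polynomials in \cite{BHL}.

\begin{lem}\label{L:basic}
Let $f$ be a uniformly random form, and let $E\le S$ have dimension $y^2/(2e)$, where $y\ge0$.
\begin{enumerate}[{\rm(i)}]
\item For even $\tau=O(n)$, $\tau\ge0$, we have $\Ex\, b_X(f)^\tau\le q^{-s\tau/2+e\tau^2/8+o(n^2)}$. Hence, for $0\le2\beta\le s$,
$$
\Pr\big[\,|b_X(f)|\ge q^{-\beta}\,\big]\le q^{-(s-2\beta)^2/(2e)+o(n^2)}.
$$
\item For fixed $\ell$, we have $N_\ell(E)\le q^{\ell(s+y)/2+o(n)}$.
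\item If $N_2(E)\ge q^{s+\sigma}$ with $\sigma\ge0$, then $y^2\ge\sigma(2s+\sigma-2y)-o(n^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
The second part of (i) follows from the first by Markov's inequality with $\tau=2(s-2\beta)/e+O(1)$.

For the rest, we first reduce to the case where $X$ is a whole space. Let $V'$ be the smallest $L$-space of dimension at least $s+\sqrt n$, and let $\pi:V\to V'$ be a random $L$-linear map. For $a=\lceil\sqrt n\rceil+1$, the expected number of $L$-affinely independent $(a+1)$-tuples from $X$ on which $\pi$ is constant is at most $q^{s-a\sqrt n}<1$. So some $\pi$ is at most $q^{O(\sqrt n)}$-to-one on $X$. The linear map $M\mapsto\pi M\bar\pi^T$ sends $v(x)$ to $v(\pi x)$. Thus $N_\ell(E)$ is at most $q^{O(\ell\sqrt n)}$ times the corresponding number for $V'$ and the image of $E$. Since $\Ex\,b_X(f)^\tau=N_\tau(0)/|X|^\tau$, we may assume that $X=V'$ has dimension $s$, and work with forms on $V'$.

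Let $c(f)$ be the dimension of the radical of the polar form of $f$; this radical is an $L$-subspace. Squaring the character sum gives $|b_X(f)|\le q^{-(s-c(f))/2}$. There are $q^{c(s-c)/e+O(1)}$ $L$-subspaces of dimension $c$, and each lies in the radical with probability $q^{-(s^2-(s-c)^2)/(2e)+O(n)}$. Hence
\begin{equation}\label{eq:radical}
\Pr[c(f)=c]\le q^{-c^2/(2e)+O(n)}.
\end{equation}
As $c\tau/2-c^2/(2e)\le e\tau^2/8$, (i) follows.
\smallskip

(ii): The number $N_\ell(E)/|X|^\ell$ is the average of $b_X(f)^\ell$ over $E^\perp$. By \eqref{eq:radical}, all but a proportion $q^{-\Omega(n^{4/3})}$ of the forms in $E^\perp$ satisfy $c(f)\le y+n^{2/3}$. This proves (ii). Applying (ii) with $\ell=1$ to the set $v^{-1}(E)$, we also obtain
\begin{equation}\label{eq:points}
|v^{-1}(E)|\le q^{y+o(n)}.
\end{equation}

(iii): Partition $X$ into classes according to $v(x)\bmod E$. The squares of their sizes add up to $N_2(E)$. So, for some integer $\alpha$, the classes with size in $[q^\alpha,q^{\alpha+1})$ cover at least $q^{s+\sigma-\alpha-o(n)}$ points. By \eqref{eq:points}, $\alpha\le y+o(n)$. By Chebyshev's inequality, a random affine $L$-subspace of a suitable dimension $s-\alpha+O(1)$ meets a given one of these classes with probability at least $1/2$. Hence there is an $L$-subspace $V_0$ of dimension $s-\alpha+O(1)$ such that $v(x)\in E+\la v(V_0)\ra$ for at least half of the covered points $x$. Now \eqref{eq:points} gives
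$$
(s+\sigma-\alpha)^2\le y^2+(s-\alpha)^2+o(n^2),
$$
that is, $y^2\ge\sigma(2s+\sigma-2\alpha)-o(n^2)$.
\end{proof}

Given a fixed integer $\ell_0$, we call a system $R$ of $r$ forms {\em $(d,\sigma)$-exceptional} if there are $E\le\ker R$ and $2\le\ell\le\ell_0$ with
\begin{equation}\label{eq:exc}
\dim E\le d^2/(2e)\quad\text{and}\quad N_\ell(E)\ge q^{\ell(s+d+\sigma)/2-r}.
\end{equation}

\begin{lem}\label{L:rare}
Fix $\varepsilon>0$ and $\ell_0$. If $\varepsilon n\le\sigma\le d$, $d+\sigma\le s$ and $r\le d$, then the proportion of systems of $r$ forms that are $(d,\sigma)$-exceptional is at most $q^{-J(d-\sigma,d)+o(n^3)}$.
\end{lem}

\begin{proof}
Let $R,E,\ell$ be as in \eqref{eq:exc}. Replace $E$ by a subspace of $E$ that maximizes $\log N_\ell(\cdot)-n^{-3/2}\dim(\cdot)$. This decreases $N_\ell(E)$ by a factor of at most $q^{O(\sqrt n)}$, and now
\begin{equation}\label{eq:uniform}
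N_\ell(E_1)\le q^{-n^{1/4}}N_\ell(E)\quad\text{whenever $E_1\le E$ has codimension at least $n^{7/4}$}.
\end{equation}
Write $T=\dim E=y^2/(2e)$. Lemma~\ref{L:basic}(ii) gives
\begin{equation}\label{eq:y}
d\ge y\ge d+\sigma-2d/\ell-o(n)\ge\varepsilon n-o(n).
\end{equation}
There are $O(n^2)$ pairs $(\ell,T)$, so it is enough to count the systems belonging to one pair.

Choose an even integer $B=2y/(e\ell)+O(1)$, and put $p=\lceil(T+n^{15/8})/B\rceil=O(n)$ and $M=pB$. Split $\{1,\dots,M\}$ into $B$ parts of size $p$. Take $w_1,\dots,w_M$ independently and uniformly from the tuples counted by $N_\ell(E)$, and put $z_i=v(w_i)$. By \eqref{eq:uniform}, $z_1,\dots,z_T$ have rank at least $T-n^{7/4}$, except with probability at most $Tq^{-n^{1/4}}$. The numbers $\pi_i=\Pr[z_{i+1}\notin\la z_1,\dots,z_i\ra]$ are non-increasing and satisfy $\sum_{i\ge T}\pi_i\le n^{7/4}+o(1)$. Hence $\pi_{M-p}=O(n^{-1/8})$. So, with probability at least $1/2$, the sequence $(w_i)$ has the following two properties:
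\begin{itemize}
\item the vectors $z_i$ have rank at least $T-n^{7/4}$;
\item all but at most $Mn^{-1/9}$ of the $z_i$ lie in the span of the vectors indexed by the other parts.
\end{itemize}
Call any sequence in $(X^\ell)^M$ with these properties {\em special}.

We bound the number of special sequences. Given one, choose $p$ independent uniform linear relations among the $z_i$, and let $c_1,\dots,c_M\in F^p$ be the columns of the resulting matrix. Within one part, the columns belonging to vectors that lie in the span of the other parts are independent and uniform. It follows that there is a matrix $(c_i)$ with $\sum_ic_i\otimes z_i=0$ such that the ranks $\rho_1,\dots,\rho_B$ of its parts add up to $(1-o(1))M$.

Fix such a matrix. Let $\mathbf h$ be a uniform system of $p$ forms, and $f$ a uniform form. The proportion of sequences in $(X^\ell)^M$ with $\sum_ic_i\otimes z_i=0$ is
$$
\Ex\prod_{i=1}^Mb_X(c_i\cdot\mathbf h)^\ell\le\prod_{k=1}^B\big(\Ex\,b_X(f)^{\ell B}\big)^{\rho_k/B}\le q^{\ell M(-s/2+y/4)+o(n^3)}.
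$$
Here we kept only $\rho_k$ linearly independent columns in the $k$th part, and then used H\"older's inequality and Lemma~\ref{L:basic}(i). The number of matrices is at most $q^{pM}=q^{\ell My/4+o(n^3)}$. So there are at most $q^{\ell M(s+y)/2+o(n^3)}$ special sequences.

The vectors $z_i$ of a special sequence are annihilated by a proportion $q^{-rM+o(n^3)}$ of all systems. Each system being counted annihilates those of at least $N_\ell(E)^M/2$ special sequences. By \eqref{eq:exc} and double counting, the proportion of these systems is at most
$$
q^{-\ell M(d+\sigma-y)/2+o(n^3)}\le q^{-\psi(y)/(2e)+o(n^3)},\quad\text{where }\psi(y)=y^2(d+\sigma-y).
$$

It remains to show that $\psi(y)\ge\Psi-o(n^3)$, where $\Psi=\sigma d^2-\sigma^2d+\sigma^3/3$. Suppose first that $y\ge\sigma+d/3-o(n)$. The function $\psi$ is unimodal on $[0,d+\sigma]$, we have $\psi(d)=\sigma d^2\ge\Psi$, and
$$
\psi(\sigma+d/3)-\Psi\ge d\big(\tfrac2{27}d^2-\tfrac59\sigma d+\tfrac43\sigma^2\big)\ge0.
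$$
This settles the case, which by \eqref{eq:y} includes all $\ell\ge3$. Now let $\ell=2$ and $y\le\sigma+d/3$. By Lemma~\ref{L:basic}(iii) and $s\ge d+\sigma$,
$$
y^2\ge\sigma(2d+3\sigma-2y)-o(n^2)\ge\sigma(d+y)-o(n^2).
$$
Therefore $\psi(y)-\sigma d^2=(d-y)(y^2-\sigma y-\sigma d)\ge-o(n^3)$.
\end{proof}

For integers $m,\beta\ge0$, let $\A(X,m,\beta)$ be the set of systems $\phi=(f_1,\dots,f_m)$ that have no zero in $X$ and satisfy $|b_X(\lambda\cdot\phi)|\le q^{-\beta}$ for all $0\ne\lambda\in F^m$. This set is invariant under $\GL_m(F)$. By orthogonality of characters, each of its members satisfies
\begin{equation}\label{eq:hole}
\sum_{\lambda\ne0}b_X(\lambda\cdot\phi)=-1.
\end{equation}
In particular, $m>\beta$ if the set is non-empty. For a system $Y$ and $g\in\{1,2\}$, put
$$
Z_g(Y)=\{w\in X^g:Y(v(w))=0\}.
$$

\begin{lem}\label{L:bias}
Fix $\varepsilon>0$. Let $\phi$ be uniform on $\A(X,m,\beta)$, let $m-\beta+\varepsilon n\le r<m$, and put $Y=(f_1,\dots,f_r)$. With probability $1-o(1)$, there is $g\in\{1,2\}$ such that
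\begin{equation}\label{eq:bias}
\Big|\sum_{w\in Z_g(Y)}\chi\big(f_{r+1}(v(w))\big)\Big|\ge\frac{q^{g(s-m+r)-r}}{2n}.
\end{equation}
\end{lem}

\begin{proof}
It suffices to fix $\phi$ and apply a random element of $\GL_m(F)$ to it. Write $b(\lambda)=b_X(\lambda\cdot\phi)$. The sum in \eqref{eq:bias} then equals $|X|^gq^{-r}\sum_{\lambda\in\Lambda}b(\lambda)^g$, where $\Lambda$ is a random $r$-dimensional affine subspace of $F^m$ avoiding $0$.

A non-zero vector lies in $\Lambda$ with probability $p=q^r/(q^m-1)$. Two distinct vectors both lie in $\Lambda$ with probability at most $p(q^r-1)/(q^m-q)\le p^2$. So the covariance matrix of the events $\lambda\in\Lambda$ has non-positive off-diagonal entries. Its row sums are zero, since $|\Lambda|$ is constant, and thus its norm is at most $2p$. Consequently,
$$
\operatorname{Var}\sum_{\lambda\in\Lambda}b(\lambda)^g\le2p\sum_{\lambda\ne0}b(\lambda)^{2g}.
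$$
Let $\Sigma=\sum_{\lambda\ne0}b(\lambda)^2$. If $\Sigma\le p/n$, then by \eqref{eq:hole} the sum for $g=1$ has mean $-p$ and variance at most $2p^2/n$. If $\Sigma>p/n$, then the sum for $g=2$ has mean $p\Sigma>p^2/n$ and variance at most
$$
2p\Sigma q^{-2\beta}\le2nq^{-2\varepsilon n}(p\Sigma)^2.
$$
In both cases Chebyshev's inequality gives \eqref{eq:bias}.
\end{proof}

The next lemma is the main step. We reveal the forms of a random member of $\A(X,m,\beta)$ one at a time. By Proposition~\ref{P:PFR}, the next form is usually close to uniform on a coset of a subspace $E^\perp$. If $E$ is large, then there are few choices for this form. If $E$ is small, then Lemma~\ref{L:bias} will force the forms already revealed to be exceptional.

\begin{lem}\label{L:main}
If $m+\beta\le s$ and $2\beta\le s$, and $X$ is invariant under $F^\times$, then
$$
|\A(X,m,\beta)|\le q^{mD-J(s-2\beta,s-\beta)+o(n^3)}.
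$$
\end{lem}

\begin{proof}
Fix $\varepsilon>0$ and put $u=\lceil\varepsilon n\rceil$. It suffices to prove the bound with an additional error $C\varepsilon n^3$ in the exponent, where $C$ is absolute. So we may assume that $\beta\ge20u$ and that $\A=\A(X,m,\beta)$ is non-empty.

Let $\phi=(f_1,\dots,f_m)$ be uniform on $\A$. We say that an assertion holds {\em typically} if, for each $\eta>0$, it holds with probability at least $1-\eta$ for large $n$, once its implied constants are chosen in terms of $\varepsilon$ and $\eta$.

Put $Y_r=(f_1,\dots,f_r)$ and $h_r=\Ent(f_{r+1}\mid Y_r)$. By $\GL_m(F)$-invariance, $D\ge h_0\ge h_1\ge\dots\ge0$. Let $\nu$ be the largest integer with $(14+2\nu)u\le\beta$. For $0\le i\le\nu$, we can choose $r_i$ with
$$
(13+2i)u\le r_i-m+\beta<(14+2i)u\quad\text{and}\quad h_{r_i-1}-h_{r_i}\le D/u=O(n).
$$
Put $r_{\nu+1}=m$ and
$$
d_i=s-\beta-m+r_i,\qquad\sigma_i=r_i-m+\beta-12u.
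$$
The numbers $d_i,\sigma_i,r_i$ satisfy the hypotheses of Lemma~\ref{L:rare}.
\medskip

\noindent{\bf Step 1.} {\em A subspace $E(Y_r)\le S$ for each $r\in\{r_0,\dots,r_\nu\}$.}
Let $f=f_{r+1}$, and let $f'$ be a conditionally independent copy of $f$ given $Y_r$. We use the argument of Tao's entropic Balog--Szemer\'edi--Gowers lemma (see \cite{GGMT}). Each of the pairs $(f,f')$ and $(f+f_r,f'+f_r)$ determines $f+f'$, and together they determine $(f_r,f,f')$. Submodularity of entropy gives
$$
\Ent(f+f'\mid Y_r)\le\Ent(f+f'\mid Y_{r-1})\le4h_{r-1}-(h_{r-1}+2h_r)=h_r+O(n).
$$
Now condition on a value of $Y_r$, and let $\delta=\delta(Y_r)=\Ent(f+f')-\Ent(f)\ge0$. We have just shown that $\delta(Y_r)$ has mean $O(n)$. The annihilator $E$ of the subspace in Proposition~\ref{P:PFR} satisfies
\begin{equation}\label{eq:E}
\Ent(f|_E)=O(\delta)\quad\text{and}\quad D-\dim E\le\Ent(f)+O(\delta),
\end{equation}
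where $f|_E$ is the restriction of $f$ to $E$.

Call $z\in S$ {\em rigid} for $Y_r$ if $\Pr[f(z)=0\mid Y_r]\ge3/4$. In that case $\Ent(f(z))\le0.9$. If $k$ rigid vectors are independent modulo $E$, then $\Ent(f)\le\Ent(f|_E)+0.9k+(D-\dim E-k)$, and so $k=O(\delta)$. Thus \eqref{eq:E} remains true after all rigid vectors are adjoined to $E$. We denote the resulting space by $E(Y_r)$. We choose it as a function of the conditional distribution of $f$, so that $E(\gamma Y_r)=E(Y_r)$ for all $\gamma\in\GL_r(F)$.

In Steps 2--4 we fix $1\le i\le\nu$ and write
$$
r=r_{i-1},\quad r'=r_i,\quad Y=Y_r,\quad R=Y_{r'},\quad a=s-m+r,\quad E^*=E(R)\cap\ker R.
$$
Note that $u\le r'-r\le3u$. Given $Y$, the forms $f_{r+1}$ and $f_{r'+1}$ have the same distribution. Hence the restriction of $f_{r'+1}$ to $E(Y)+E(R)$ has conditional entropy $O(n)$ given $R$, and
$$
D-\Ex\dim E(R)-O(n)\le h_{r'}\le D-\Ex\dim\big(E(Y)+E(R)\big)+O(n).
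$$
Since $\ker R$ has codimension at most $n$, Markov's inequality shows that typically
\begin{equation}\label{eq:index}
\dim E(Y)-\dim\big(E(Y)\cap E^*\big)=O(n).
\end{equation}

\noindent{\bf Step 2.} {\em A random tuple whose distribution depends only on $Y$.}
Typically $\delta(Y)=O(n)$ and, by Lemma~\ref{L:bias}, there is $g=g(Y)$ for which \eqref{eq:bias} has conditional probability at least $1/3$. Condition on such a value of $Y$, and put $Z=Z_g(Y)$ and $E=E(Y)$. Let $\xi$ be the largest density, in a coset of $E^\perp$, of the set of forms satisfying \eqref{eq:bias}. Then
$$
\Ent(f_{r+1})\le1+\Ent(f_{r+1}|_E)+D-\dim E+\tfrac13\log\xi,
$$
so $\xi\ge q^{-O(n)}$ by \eqref{eq:E}. For even $t$, average the $t$th power of the sum in \eqref{eq:bias} over that coset. This shows that the number of $(w_1,\dots,w_t)\in Z^t$ with $\sum_jv(w_j)\in E$ is at least $\xi(q^{ga-r}/(2n))^t$. For a sufficiently large constant $t$, this exceeds $\theta^t$, where
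$$
\theta=q^{ga-r-u}.
$$

Take one of these $t$-tuples uniformly at random. As in the usual reduction to spread families (cf.\ \cite{ALWZ}), choose a maximal set $I$ of coordinates that takes some value with probability at least $\theta^{-|I|}$, and condition on this value. Then $|I|<t$. The remaining coordinates form a random element of $Z^{t_0}$, $1\le t_0\le t$, which we call a {\em block}. It has two properties:
\begin{itemize}
\item any $k$ of its coordinates take prescribed values with probability at most $\theta^{-k}$;
\item the sum of the $v(w_j)$ over the block lies in a fixed coset of $E(Y)$.
\end{itemize}
Blocks will be sampled independently of each other and of $\phi$, given $Y$. The first property then holds for any concatenation of blocks.
\medskip

\noindent{\bf Step 3.} {\em Typically, $R$ has the following property. There are bounded integers $k,\rho$, and $g\in\{1,2\}$ with $gk\ge2$, such that at least
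\begin{equation}\label{eq:many}
q^{(ga-2u)k-r-r\rho}
\end{equation}
tuples $(w_1,\dots,w_k)\in Z_g(Y)^k$ satisfy}
\begin{equation}\label{eq:tuples}
\sum_jv(w_j)\in E^*\quad\text{and}\quad\dim\big\la R(v(w_1)),\dots,R(v(w_k))\big\ra\ge\rho.
\end{equation}

Let $z\in S$. Given $Y$, the vector $(f_{r+1}(z),\dots,f_{r'+1}(z))$ takes all non-zero values with equal probability. Therefore
$$
\Pr[R(z)=0,\ z\text{ is not rigid for }R\mid Y]\le4\Pr[R(z)=0,\ f_{r'+1}(z)\ne0\mid Y]\le4q^{-u}.
$$
Sample two blocks, and let $z_1,\dots,z_{2t_0}$ be the images of their coordinates under $v$. By Markov's inequality, $R$ is typically such that, with conditional probability $1-O(q^{-u})$, every vector in $\la z_1,\dots,z_{2t_0}\ra\cap\ker R$ is rigid for $R$. Fix such an $R$ for which \eqref{eq:index} also holds. Let $P$ be the probability that $R(z_1),\dots,R(z_{2t_0})$ are linearly dependent.
\smallskip

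{\em Case 1:} $P\ge q^{-u/2}$. There are boundedly many possible minimal dependencies. So there are a set $I$ of $k\ge1$ indices and scalars $c_j\in F^\times$ such that, with probability $\Omega(q^{-u/2})$, the vectors $R(z_j)$, $j\in I$, have rank $k-1$, and $\sum_{j\in I}c_jz_j$ is a rigid vector of $\ker R$. At least $\Omega(q^{-u/2})\theta^k$ tuples in $Z^k$ have this property. Since $c\,v(w)=v(\sqrt c\,w)$ for $c\in F$, and $Z$ is invariant under $F^\times$, we may rescale them so that all $c_j=1$. This gives \eqref{eq:many} with $\rho=k-1$.

If $gk=1$, then some $x\in X$ would have $v(x)\in\ker R$ rigid. However, $\phi(v(x))$ is never zero, so by symmetry $\Pr[f_{r'+1}(v(x))=0\mid R]\le1/q$. Thus $gk\ge2$.
\smallskip

{\em Case 2:} $P<q^{-u/2}$. Any fixed non-trivial linear combination of the vectors $R(v(w_j))$ of one block has collision probability at most $P$. It therefore takes each value with probability at most $q^{-u/4}$.

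Sample $M$ blocks, where $M$ is an even constant. The sums over the two halves are independent and identically distributed in one coset of $E(Y)$. By \eqref{eq:index}, the total sum lies in $E^*$ with probability at least $q^{-C_1n}$, where the constant $C_1$ does not depend on $M$.

Call a block {\em bad} if its vectors $R(v(w_j))$ are dependent modulo the span of those of the earlier blocks. That span has bounded size, so, given the earlier blocks, a block is bad with probability $O_M(q^{-u/4})$. Choose a constant integer $M_0>4C_1/\varepsilon$. For large $n$, the probability that at least $M_0$ blocks are bad is less than $q^{-C_1n}/2$. Hence at least $q^{-C_1n}\theta^k/2$ tuples satisfy \eqref{eq:tuples} with $k=Mt_0$ and $\rho=k-M_0t_0$. If $M$ is large enough, this number exceeds \eqref{eq:many}.
\medskip

\noindent{\bf Step 4.} {\em Typically, either $\dim E(R)>d_i^2/(2e)$, or $R$ is $(d_i,\sigma_i)$-exceptional.}
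For $\gamma\in\GL_{r'}(F)$, the system $\gamma R$ has the same distribution as $R$. So $R$ is typically such that $\gamma R$ has the property in Step~3 for at least half of all $\gamma$. A proportion $\Omega(1)$ of all $\gamma$ then give the same triple $(g,k,\rho)$.

Condition \eqref{eq:tuples} is unchanged when $R$ is replaced by $\gamma R$. For a tuple satisfying it, the first $r$ forms of $\gamma R$ annihilate every $v(w_j)$ for a proportion at most $q^{-r\rho}$ of all $\gamma$. By double counting,
$$
N_{gk}(E^*)\ge\Omega(1)\,q^{(ga-2u)k-r}\ge q^{gk(s-m+r'-6u)-r'}=q^{gk(s+d_i+\sigma_i)/2-r'}.
$$
This proves the assertion, with $\ell_0$ the bound on $gk$ from Step~3.
\medskip

\noindent{\bf Step 5.} {\em Counting.}
By \eqref{eq:E}, the restrictions of $f_{r_i+1},\dots,f_{r_{i+1}}$ to $E(Y_{r_i})$ have joint conditional entropy $O(n^2)$ given $Y_{r_i}$. So they typically lie in a list of $q^{O(n^2)}$ possibilities determined by $Y_{r_i}$. As $\nu\le1/\varepsilon$, at least half of the members of $\A$ have this property and the one in Step~4 for all $1\le i\le\nu$. We count these members.

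If $Y_{r_i}$ is not $(d_i,\sigma_i)$-exceptional, then the next $r_{i+1}-r_i$ forms can be chosen in at most
$$
q^{(r_{i+1}-r_i)(D-d_i^2/(2e))+O(n^2)}
$$
ways. Let $j$ be the last index in $\{1,\dots,\nu\}$ for which $Y_{r_j}$ is exceptional. By Lemma~\ref{L:rare}, at most $q^{mD-\Delta_j+o(n^3)}$ of our systems have a given $j$, where
$$
\Delta_j=J(s-2\beta+12u,d_j)+\sum_{i=j+1}^\nu(d_{i+1}-d_i)\frac{d_i^2}{2e}.
$$
If there is no such index, the same bound holds with $j=0$ and the first term omitted. Finally, $d_0\le s-2\beta+14u$, $d_{i+1}-d_i\le3u$ and $d_{\nu+1}=s-\beta$. So in every case $\Delta_j\ge J(s-2\beta,s-\beta)-C\varepsilon n^3$ with $C$ absolute.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{Sufficiency}
The map $\mu$ is $F$-bilinear, $\mu(x,x)=v(x)$, and $\mu(cx,cy)=c\bar c\,\mu(x,y)$ for $c\in L$. Thus $K(\phi)$ is a group with central subgroup $W=0\times F^m$, and $(x,a)^2=(0,\phi(v(x)))$. If $\phi$ is anisotropic, then $K(\phi)$ has exponent $4$ and $\Omega_1(K(\phi))=W$, so $K(\phi)\in\K$.

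In types (c) and (d), $z$ is an automorphism of order $3$. In type (c), $\omega\bar\omega=\omega^2$ and $z$ is fixed-point-free. In type (d), $\omega\bar\omega=1$ and the fixed points of $z$ form $W$. So $G(\phi)$ belongs to the required family.

\subsection{Necessity}
Let $K\in\K$ have squaring map $Q:V\to W$, where $W=\Omega_1(K)$ and $V=K/W$. In families (c) and (d) we have $C_K(z)\le W$, so $z$ is fixed-point-free on $V$ by coprime action. Hence $V$ is a $\GF(4)$-space on which $z$ acts as $\omega$. In family (c), we likewise make $W$ a $\GF(4)$-space on which $z$ acts as $\omega^2$. In all three families, $V$ is now an $L$-space, $W$ is an $F$-space, and
$$
Q(cx)=c\bar c\,Q(x)\quad\text{for all }c\in L,\ x\in V.
$$
Choose an $L$-basis $(\epsilon_i)$ of $V$, and put $B_{ij}(a,b)=Q(a\epsilon_i+b\epsilon_j)+Q(a\epsilon_i)+Q(b\epsilon_j)$. This map is biadditive, and $B_{ij}(ca,cb)=c\bar c\,B_{ij}(a,b)$.

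We claim that $B_{ij}(a,b)=B_{ij}(a\bar b,1)$ and that $B_{ij}(\cdot,1)$ is $F$-linear. This is clear in type (o). In type (d), it follows for $b\ne0$ by taking $c=\bar b=b^{-1}$. In type (c), additivity gives $B_{ij}(a,1)=aw+a^2w'$ for some $w,w'\in W$. Then, for $b\ne0$,
$$
B_{ij}(a,b)=b^2B_{ij}(a/b,1)=abw+a^2w'.
$$
Summing over the three non-zero values of $b$ gives $w'=0$, and the claim follows.

Therefore $\phi(M)=\sum_iM_{ii}Q(\epsilon_i)+\sum_{i<j}B_{ij}(M_{ij},1)$ defines an $F$-linear map $S\to W$ with $\phi(v(x))=Q(x)$. It is anisotropic. By Proposition~\ref{P:lift}, the given group is isomorphic to $G(\phi)$.

\subsection{Isomorphisms and parameters}
An isomorphism $G(\phi)\to G(\phi')$ preserves the normal Sylow $2$-subgroup and its subgroup $\Omega_1$. Outside type (o), it maps $z$ into $z^{\pm1}K(\phi')$. So the type, $n$ and $m$ are preserved. Moreover, the induced map on $V$ has the form $x\mapsto gx^\alpha$ with $g\in\GL_L(V)$ and $\alpha\in\Aut(L)$. If $h$ is the induced map on $F^m$, then comparing squares gives
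\begin{equation}\label{eq:iso}
\phi'(gM^\alpha\bar g^T)=h(\phi(M))
\end{equation}
for $M=v(x)$, and hence for all $M\in S$. Thus the kernels are equivalent.

Conversely, suppose that the types and parameters agree and that $(g,\alpha)$ carries $\ker\phi$ to $\ker\phi'$. Then \eqref{eq:iso} defines an $\alpha|_F$-semilinear bijection between the images of $\phi$ and $\phi'$, which extends to a semilinear bijection $h$ of $F^m$. Outside type (o), the maps $x\mapsto gx^\alpha$ and $h$ intertwine $z$ with $z$ if $\alpha=1$, and with $z^{-1}$ if $\alpha\ne1$. Proposition~\ref{P:lift} gives $G(\phi)\cong G(\phi')$.

If $\phi$ is anisotropic, then $n\le2m$ by Proposition~\ref{P:Warning}. For the converse, it is enough to find $\lceil n/2\rceil$ forms with no non-trivial common zero. In type (d), take the forms $x_i\bar x_i$. In the other types, take an irreducible binary quadratic form in each of $\lfloor n/2\rfloor$ disjoint pairs of variables, together with the square of the remaining variable if $n$ is odd. \qed

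\section{On the number of groups in families (o), (c) and (d)}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{aniso}]
Changing $\kappa$ by $O(1)$ does not affect the statement, so we take $\kappa=\min\{n-m,\lfloor n/5\rfloor\}-1$. We may assume that $\kappa>0$ and $m\ge n/2$.

For an anisotropic $\phi=(f_1,\dots,f_m)$ and $l\le\kappa$, let $X_l$ be the set of non-zero common zeros of $f_1,\dots,f_l$. By Proposition~\ref{P:Warning},
\begin{equation}\label{eq:W}
s_l:=\log|X_l|\ge n-2l-1.
\end{equation}
Let $B_l$ be the maximum of $|b_{X_l}(\lambda\cdot\phi)|$ over all $\lambda$ with $(\lambda_{l+1},\dots,\lambda_m)\ne0$. For $l=0,1,\dots$, we stop if $B_l\le q^{-(\kappa-l)}$. Otherwise we change the basis of $F^m$, keeping $f_1,\dots,f_l$, so that $f_{l+1}$ attains the maximum. The process stops at some $l=i\le\kappa$. Since $|\GL_m(F)|\le q^{n^2}$, it suffices to count the systems normalized in this way.

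For any form $f$ and any $l<i$,
$$
|X_{l+1}|\,b_{X_{l+1}}(f)=\frac{|X_l|}q\sum_{c\in F}b_{X_l}(f+cf_{l+1}).
$$
So, if $l<i$ and $B_l\le1/n$, then
\begin{equation}\label{eq:weak}
|X_{l+1}|\ge(1-q/n)|X_l|/q\quad\text{and}\quad B_{l+1}\le qB_l/(1-q/n).
\end{equation}
Mark the integers $0$ and $\kappa$, and all $l+1$ with $l<i$ and $B_l>1/n$. There are $2^{O(n)}$ choices for $i$ and the marked set, and we fix one.

Let $a<b$ be consecutive marked integers, and let $a\le l<b$. If $l\le i$, then \eqref{eq:W} for $s_a$ and \eqref{eq:weak} give
\begin{equation}\label{eq:sl}
s_l\ge n-a-l-O(1).
\end{equation}
If $l<i$, then also $B_l\ge q^{-(b-l)-O(\log n)}$. For $b=\kappa$ this follows from the stopping rule, and for $b<\kappa$ it follows from $B_{b-1}>1/n$ and \eqref{eq:weak}. Put
$$
y_l=n-a-2b+l\qquad(a\le l<b),
$$
and note that $y_l\ge3n/5$. By Lemma~\ref{L:basic}(i), when $l<i$ and $f_1,\dots,f_l$ are given, the form $f_{l+1}$ is confined to a proportion $q^{-y_l^2/(2e)+o(n^2)}$ of all forms.

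If $i<\kappa$, then $(f_{i+1},\dots,f_m)\in\A(X_i,m-i,\kappa-i)$, and Lemma~\ref{L:main} applies by \eqref{eq:W}. No integer strictly between $i$ and $\kappa$ is marked. So \eqref{eq:sl} gives
$$
J\big(s_i-2(\kappa-i),\,s_i-(\kappa-i)\big)\ge\sum_{l=i}^{\kappa-1}\frac{y_l^2}{2e}-O(n^2).
$$
Altogether, the proportion of anisotropic systems with the given data is at most $q^{-\sum_{l<\kappa}y_l^2/(2e)+o(n^3)}$. The substitution $l'=a+b-1-l$ permutes each interval $[a,b)$, and $y_l=n-b-1-l'\ge n-\kappa-1-l'$. Hence
$$
\sum_{l<\kappa}\frac{y_l^2}{2e}\ge J(n-2\kappa,n-\kappa)-O(n^2),
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Put $w=n+m$, so that $|K(\phi)|=q^w=2^N$. In family (c), this forces $N$ to be even. All three formulas state that the number of groups is $q^{w^3/(16e)+o(w^3)}$.

For the lower bound, choose a multiple $n$ of $e$ with $n<m\le n+2e$. A random $\phi$ has a non-trivial zero with probability less than $q^{n-m}\le1/2$. Hence there are at least $q^{mD}/2=q^{w^3/(16e)-O(w^2)}$ anisotropic maps. By Theorem~\ref{main}, each isomorphism type arises from at most $q^{O(w^2)}$ of them.

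For the upper bound, we treat each of the at most $w$ pairs $(n,m)$ separately. If $n\le m$, then there are at most $q^{mn^2/(2e)+O(w^2)}$ maps. The function $(w-n)n^2/2$ increases strictly on $[0,w/2]$, up to the value $w^3/16$.

Now let $m<n\le2m$ and $x=(n-m)/n$, so that $0<x\le1/2$. By Theorem~\ref{aniso}, the logarithm of the number of anisotropic maps is at most
$$
\frac{w^3}{16e}-\frac{n^3}e\Big(\gamma\big(\min\{x,\tfrac15\}\big)-\zeta(x)\Big)+o(n^3),
$$
where
$$
\gamma(x)=\frac x2-\frac{3x^2}2+\frac{7x^3}6,\qquad
\zeta(x)=\frac{1-x}2-\frac{(2-x)^3}{16}=\frac x4-\frac{3x^2}8+\frac{x^3}{16}.
$$
If $x\le1/5$, then $\gamma(x)-\zeta(x)\ge x/4-9x^2/8\ge x/40$. If $1/5\le x\le1/2$, then $\zeta(x)\le x/4-11x^2/32\le1/22$, whereas $\gamma(1/5)=37/750>1/22+1/400$. In both cases the bracket is at least $x/200$. This proves the upper bound.

These estimates also show that, for each fixed $\varepsilon>0$, the pairs with $|n-m|\ge\varepsilon w$ contribute a proportion $q^{-\Omega(w^3)}$ of the groups. Since $G(\phi)$ has exactly $q^m-1$ involutions, the last assertion follows.
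\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Family (a) contains $O(N^2)$ groups of order at most $2^N$. A group in family (b) is determined by $k$, the $3$-group $P$ and a maximal subgroup of $P$. A nilpotent group in $\G_3\setminus\K$ is determined by its order and its Sylow $3$-subgroup. By Proposition~\ref{P:Sims}, there are at most $2^{cN^3+o(N^3)}$ groups of these kinds, where
$$
c=\frac2{27(\log_23)^2}<\frac1{33}.
$$
Apart from $D_6$, all remaining groups lie in the families (o), (c) and (d), and Theorem~\ref{count} completes the proof.
\end{proof}

\end{document}
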